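\documentclass[11pt]{article}
\usepackage[a4paper,totalwidth=15.6cm,totalheight=22.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cX}{{\cal X}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\begin{center}
{\Large\bf Wilson lines in magnetic compactifications:\\[6pt]
offshell self-energy at two loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute offshell the two-loop self-energy of the Wilson line state in 6D N=1 Abelian
gauge theory on a torus with magnetic flux, for any flux and any shape of the torus.
Its momentum dependence was so far known at one loop only. The calculation rests on an
identity, valid in an arbitrary gauge background, that combines all two-loop graphs into
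the square of a single kernel. We obtain the self-energy at any momentum as a proper-time
integral, all its ultraviolet (UV) poles in closed form, and its finite two-derivative
term. The mass remains zero, but the kinetic term, which is finite at one loop, acquires a
flux-dependent divergence. The counterterm is an operator $F^4$ of dimension eight which,
unlike the one-loop counterterm, cannot be removed by a field redefinition. The kinetic
term also starts to depend on the shape of the torus at this order.
\end{abstract}

\section{Introduction}

This letter takes to two loops the offshell study of Wilson lines on a torus $T_2$ with
magnetic flux. The flux gives chiral fermions and breaks supersymmetry \cite{Bachas,CIM}.
It also protects the Wilson line $\varphi$, whose one-loop mass vanishes when the whole
tower of Landau levels is summed \cite{BDDS,GL}. This was traced to a shift symmetry
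\cite{BDD}, with $\varphi$ the Goldstone boson of translations on $T_2$. The cancellation
was verified for the two-loop graphs with one fermion loop, and argued to all orders, in
\cite{HS}. For extensions see \cite{HM,HOTU}.

The shift symmetry does not protect the momentum-dependent part of the self-energy, so this
is where the UV sensitivity of $\varphi$ lies. Ghilencea and Lee \cite{GL} computed this
part at one loop. They found a pole $q^4/\epsilon$, which requires a counterterm of
dimension six, and a {\it finite} correction to the kinetic term. To our knowledge no
higher order is available. The closest two-loop results are in flat space: the effective
action of 4D N=2 supersymmetric QED in a constant onshell background \cite{KM}, and the
divergences of 6D N=(1,1) Yang-Mills theory \cite{BIMS3}.

Here we compute the two-loop self-energy in the theory of \cite{GL}. We first reduce all
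graphs, in any gauge background, to one expression, eq.(\ref{master}). From it we find the
self-energy at any momentum, eq.(\ref{allq}), its $q^2$ term, eq.(\ref{kin}), and all its
poles, eq.(\ref{poles}). The poles are in closed form, while the finite constants are given
as explicit convergent integrals. The result includes the Kaluza-Klein (KK) modes of the
vector multiplet and the graphs in which charged particles wind the torus. Along the way we
compare with the results of \cite{GL,KM}.

\section{The theory on a magnetized torus}

We work in Euclidean space with one vector multiplet and one hypermultiplet. The charge is
absorbed in the gauge field, whose Lagrangian is $F_{MN}^2/(4e^2)$, and
$\Pi_M=-i\partial_M+A_M$, with $M=\mu,5,6$. The hypermultiplet contains a doublet of complex
scalars $\phi$ and a Weyl fermion $\psi$,
\begin{equation}
L=\phi^\dagger\Pi^2\phi+\bar\psi\,\Sigma_M\Pi_M\psi+\frac{e^2}{2}(\phi^\dagger\vec\tau\phi)^2+\cdots,
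\qquad
\Sigma_M\Pi_M=\begin{pmatrix}\sigma\cdot P&\Pi_+\\ \Pi_-&-\bar\sigma\cdot P\end{pmatrix}.
\end{equation}
Here $P_\mu=\Pi_\mu$, $\Pi_\pm=\Pi_5\pm i\Pi_6$, $\vec\tau$ are Pauli matrices, and the dots
stand for the gaugino Yukawa coupling, of strength $\sqrt2\,e$. The torus has coordinates
$y_m$ ($m=5,6$), area $\cA$ and lattice vectors $w$. The flux is $F_{56}=B>0$. We use
\begin{equation}
\alpha=2B=\frac{4\pi N}{\cA},\qquad \kappa=\frac{e^2}{(4\pi)^3},\qquad K_0=2\alpha\kappa,
\end{equation}
where $\alpha$ and $K_0$ are those of \cite{GL}, whose 4D coupling is $q_0^2g^2=e^2/\cA$.

To define the self-energy we add $u\,e^{iqx}$ to $A_5+iA_6$, with $q$ a 4D momentum and
$u\propto\varphi^\dagger$. At order $|u|^2$ the effective action per unit 6D volume is
\begin{equation}\label{def}
\frac{|u|^2}{2e^2}\Big[q^2+\delta m_1^2(q^2)+\delta m_2^2(q^2)+\cdots\Big].
\end{equation}
It contains all graphs that stay connected when one $\varphi$ line is cut, and the subscript
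counts loops. We regularize by dimensional reduction \cite{Siegel} to $d=6-2\epsilon$: 4D
momenta have $4-2\epsilon$ components, spinors and vectors keep their 6D indices, and each
loop carries $(\mu^2e^{\gamma_E}/4\pi)^\epsilon$. The result of \cite{GL} is
\begin{equation}\label{one}
\delta m_1^2(q^2)=-K_0\Big[\frac{q^4}{6\alpha\,\epsilon}+\frac{21\zeta(3)}{8\pi^2}\,q^2\Big]
+\text{finite terms of order }q^4 .
\end{equation}

As in \cite{GL,BDD}, we omit gravity and the fields that cancel the 6D gauge anomaly. The
anomaly does not enter our calculation. The background extends only along $q$, $y_5$, $y_6$,
so $F\wedge F=0$, and the anomaly $F\wedge F\wedge F$ has no term linear in the quantum gauge
field. The one-loop polarization tensor is then transverse and $\delta m_2^2$ is gauge
independent. We use the Feynman gauge.

The vector multiplet does not feel the flux. Its scalar Green function is
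\begin{equation}
\Delta(x)=\int_p\frac{e^{ipx}}{p^2}=\sum_w\Delta_0(x+w),\qquad
\Delta_0(x)\big|_{d=6}=\frac{16}{(4\pi)^3x^4},
\end{equation}
where $\int_p$ includes the KK sum. The charged propagators are $G=(\Pi^2)^{-1}$ and
$\cS=(\Sigma_M\Pi_M)^{-1}$. From them we build
\begin{equation}\label{X}
S_M=\tfrac14\tr(\Sigma_M\cS),\qquad W_M=\tfrac12\{\Pi_M,G\},\qquad X_M=S_M-W_M,
\end{equation}
with tr the spinor trace. The one-loop action is $\Gamma_1=2\Tr\ln\Pi^2-\Tr\tr\ln\Sigma_M\Pi_M$,
so the vacuum current is
\begin{equation}\label{J}
J_M(x)=\frac{\delta\Gamma_1}{\delta A_M(x)}=-4X_M(x,x).
\end{equation}
We show next that the same kernel $X_M$ determines the two-loop action.

\section{Two-loop effective action}

In this section $A_M$ is arbitrary. For operators $O_{1,2}$ acting on charged fields define
$(O_1|O_2)=\Tr[O_1e^{-ipx}O_2\,e^{ipx}]$. The irreducible two-loop graphs have the form
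$e^2\int_p{\cal N}/p^2$, with ${\cal N}$ a sum of such brackets, and under this integral the
bracket is symmetric. From $e^{-ipx}\Pi_Me^{ipx}=\Pi_M+p_M$ and the cyclicity of the trace,
\begin{align}
(O_1|[\Pi_M,O_2])&=-([\Pi_M,O_1]|O_2),\nonumber\\
2p_M(O_1|O_2)&=(O_1|\{\Pi_M,O_2\})-(\{\Pi_M,O_1\}|O_2).\label{ibp}
\end{align}
With $Y_M=\frac12[\Pi_M,G]$, the definitions of $G$ and $\cS$ give
\begin{equation}\label{eom}
\Pi_MG\,\Pi_M=1-[\Pi_M,Y_M],\qquad \{\Pi_M,W_M\}=1+\Pi_MG\,\Pi_M,\qquad \{\Pi_M,S_M\}=2 .
\end{equation}
In particular $(\Pi_MG\,\Pi_M|G)=\Tr G+2(Y|Y)$, where $(Y|Y)\equiv(Y_M|Y_M)$, etc.
Five graphs contribute to ${\cal N}$. Using eqs.(\ref{ibp}), (\ref{eom}) they are
\begin{align}
\text{seagull:}\quad&12\,\Tr G,\nonumber\\
\text{scalar-photon:}\quad&-2(\Pi_MG\,\Pi_M|G)-(\Pi_MG|\Pi_MG)-(G\,\Pi_M|G\,\Pi_M)\nonumber\\
&\qquad=-2\,\Tr G-2(W|W)-6(Y|Y),\nonumber\\
\text{quartic:}\quad&3p^2(G|G)=6\,\Tr G-6(W|W)+6(Y|Y),\nonumber\\
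\text{fermion-photon:}\quad&\tfrac12\tr(\cS\Sigma_M|\cS\Sigma_M)=-8(S|S),\nonumber\\
\text{gaugino:}\quad&-16\,p_M(G|S_M)=-16\,\Tr G+16(W|S).\label{graphs}
\end{align}
For the fermion-photon graph we used that a $4\times4$ Weyl matrix is a vector plus a
three-form. Contraction with $\Sigma_M\dots\Sigma_M$ multiplies the vector by $-4$ and, in
6D, annihilates the three-form. In the sum of eqs.(\ref{graphs}) the terms $\Tr G$ and
$(Y|Y)$ cancel, and what remains is a square:
\begin{equation}
{\cal N}=-8\,(S_M-W_M|S_M-W_M)=-8\,(X|X).
\end{equation}

There are two further contributions. The first is the reducible graph
$-\frac12e^2\int J_M\Delta J_M$, given by eq.(\ref{J}).\footnote{The relevance of such graphs
in constant fields was pointed out in \cite{GK}. The tadpole of the auxiliary fields
vanishes because $\vec\tau$ is traceless.}
The second comes from the $2\epsilon$ components $\chi$ of $A_M$ along the reduced
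directions, which act as a mass for the hypermultiplet. In a constant magnetic field of
strength $b$, with $b^2=F_{MN}^2/2$, the one-loop energy density is
\begin{equation}\label{V1}
V_1=\int_0^\infty\frac{dt}{t}\,\frac{e^{-t\chi^2}}{(4\pi t)^{d/2}}\;2bt\tanh\frac{bt}{2}.
\end{equation}
It has the pole $-b^2\chi^2/[(4\pi)^3\epsilon]$. By dimension counting, gauge invariance and
charge conjugation, this is the only one-loop divergence with two quantum legs of the vector
multiplet that depends on the background. It must be subtracted like any other \cite{JJR}.
Closing the $\chi$ line of the counterterm gives $\langle\chi^2\rangle=2\epsilon e^2\Delta(0)$,
which leaves a finite term because $\Delta(0)=\sum_{w\neq0}\Delta_0(w)\neq0$ on the torus.
Altogether
\begin{align}
\Gamma_2=&-8e^2\!\int\! d^dx\,d^dx'\,\Delta(x-x')
\Big[X_M(x,x')X_M(x',x)+X_M(x,x)X_M(x',x')\Big]\nonumber\\
&+\kappa\,\Delta(0)\int d^dx\,F_{MN}^2 .\label{master}
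\end{align}
We call the two terms in the bracket the exchange and the direct term. For constant onshell
backgrounds in 4D, a product structure of the exchange type was found with supergraphs in
\cite{KM}. Eq.(\ref{master}) holds offshell, as the self-energy requires.

\section{Two-loop corrections to Wilson line}

We now expand $X_M$ in the background of eq.(\ref{def}). A reflection of one spectator
direction leaves this background invariant and exchanges the chiralities, so $X_M$ is
Hermitian. Up to terms that do not contribute at order $|u|^2$,
\begin{equation}
X_M=X^{(0)}_M+\big(u\,X^{(1)}_M+\text{h.c.}\big)+|u|^2X^{(2)}_M .
\end{equation}
Here $X^{(1)}$ takes the 4D momentum $P$ to $P'=P+q$, while $X^{(0)}$ and $X^{(2)}$ conserve
it. Set $B=1$, and let $\Pi_\pm$ now refer to the flux alone. The operator
$h=\Pi_+\Pi_-+1=\Pi_-\Pi_+-1$ has eigenvalues $2n+1$, and $f(h)\Pi_\pm=\Pi_\pm f(h\pm2)$.
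Let $G_l=(P^2+h+l)^{-1}$, and let $G_l'$, $G_l''$ be the same with $P'$ and $P''=P-q$. Define
\begin{gather}
D_l=\tfrac12(G_{l+1}+G_{l-1})-G_l,\qquad R_l=G'_{l-2}G_l,\nonumber\\
\Omega_l=G_l^2\big[(h+l-1)G'_{l-2}+(h+l+1)G''_{l+2}-1\big].
\end{gather}
With $X_\pm=X_5\pm iX_6$ one finds (see the Appendix)
\begin{align}
X^{(0)}_\mu&=P_\mu D_0,\qquad X^{(0)}_\pm=-\Pi_\pm D_{\pm1},\label{X0}\\[4pt]
X^{(1)}_\mu&=\tfrac12\Pi_-\big[P'_\mu(R_0-R_{-1})+P_\mu(R_0-R_1)\big],\qquad
X^{(1)}_-=\tfrac12\Pi_-^2\big[R_0+R_{-2}-2R_{-1}\big],\nonumber\\
X^{(1)}_+&=P\!\cdot\!P'R_1+\tfrac12\big[(h-1)R_0+(h+1)R_2-G_0-G_0'\big],\label{X1}\\[4pt]
X^{(2)}_\mu&=\tfrac12G_{-1}^2\big[(h-1)G'_{-3}P'_\mu-G''_1\hat P''_\mu\big]
+\tfrac12G_1^2\big[(h+1)G''_3P''_\mu-G'_{-1}\hat P'_\mu\big]-P_\mu\Omega_0,\nonumber\\
X^{(2)}_+&=-\Pi_+\Big\{G_1^2\big[P\!\cdot\!P'G'_{-1}+P\!\cdot\!P''G''_3\big]
+\tfrac12\big[\Omega_0+\Omega_2-G_0G''_2-G_2G'_0\big]\Big\},\label{X2}
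\end{align}
and $X^{(2)}_-=X^{(2)\dagger}_+$. We denoted $\hat P'=2(P\!\cdot\!P')P-P^2P'$, and similarly
$\hat P''$. As a check, eq.(\ref{J}) gives
$\delta m_1^2=-4e^2(N/\cA)\sum_n\int_PX_+^{(1)}$, with $\int_P$ the 4D loop integral. The
first term of $X^{(1)}_+$ is the fermionic integral of \cite{GL}. The rest is their bosonic
integral, after a shift of $n$ in $R_0$.

On the covering plane each of these operators has a kernel equal to the Schwinger phase
times a function $\cX_M(P,y)$ of the separation $y$. Writing each propagator as an integral
over proper time, this function follows from the heat kernel \cite{Schwinger} by the rule
\begin{equation}\label{rule}
\Pi_\pm^r\,e^{-th}\ \longrightarrow\
\Big[\frac i2(y_5\pm iy_6)(\coth t\pm1)\Big]^r\,\frac{e^{-\frac14y^2\coth t}}{4\pi\sinh t},
\qquad h\ \longrightarrow\ -\partial_t .
\end{equation}
The rule sums the Landau levels exactly.

The kernel on the torus is a sum over images. A closed charged line through $y$ with net
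winding $w$ carries the Wilson loop $\pm e^{iB\,w\wedge y}$, where $w\wedge y=w_5y_6-w_6y_5$.
This is a KK plane wave with momentum of magnitude $B|w|$.\footnote{Such winding terms are
known from finite-volume studies of hadrons in magnetic fields \cite{Tiburzi}.}
In the exchange term, everything else depends only on the separation of the two vertices.
A nonzero net winding therefore integrates to zero, and the remaining images unfold the
integral over the separation to the plane. In the direct term, the plane wave fixes the KK
momentum of the photon. Its $w=0$ part is the iteration of $\delta m_1^2$, which is excluded
in eq.(\ref{def}). Collecting the terms of order $|u|^2$,
\begin{align}
\delta m_2^2(q^2)=&-32e^4\,{\rm Re}\!\int_{R^2}\! d^2y\int_{P,L}\tilde\Delta(P-L,y)
\Big[\cX^{(1)}_M(P,y)\,\cX^{(1)}_M(L,y)^*+\cX^{(2)}_M(P,y)\,\cX^{(0)}_M(L,y)^*\Big]\nonumber\\
&-32e^4\,{\rm Re}\sum_{w\neq0}\int_{P,L}
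\Big[\frac{\cX^{(1)}_M(P,w)\,\cX^{(1)}_M(L,w)^*}{q^2+B^2w^2}
+\frac{\cX^{(2)}_M(P,w)\,\cX^{(0)}_M(L,w)^*}{B^2w^2}\Big]\nonumber\\
&+4e^2\kappa\,\Delta(0)\,q^2 .\label{allq}
\end{align}
Here $\tilde\Delta(p,y)$ is the 4D Fourier transform of $\Delta$, and
$\cX_M\cX_M^*=\cX_\mu\cX_\mu^*+\frac12(\cX_+\cX_+^*+\cX_-\cX_-^*)$.
Eq.(\ref{allq}), with eqs.(\ref{X0}) to (\ref{rule}), is the two-loop self-energy at any
momentum. The integrals over $y$, $P$, $L$ are Gaussian, and leave at most five proper times
and one sum over $w$.

At $q=0$ the perturbation is a constant $a_m$. It multiplies $\cX_M(P,y)$ by $e^{-ia\cdot y}$,
and this phase drops out of each line of eq.(\ref{allq}). Hence $\delta m_2^2(0)=0$, as
required by \cite{BDD,HS}. In the second line the cancellation is between the mixing of
$\varphi$ with KK gauge modes and the tadpoles of these modes.

\section{Constant fields and the kinetic term}

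The action depends on the Wilson line only through $F_{\mu m}$. Its $q^2$ term can then be
read from the energy density $V$ in a constant field, as for soft photons in QED
\cite{BB}.\footnote{The limit $q\to0$ is regular. A $\varphi$ vertex changes the Landau level,
so the only cut made of massless lines alone is $\varphi\to\varphi\psi\bar\psi$. Its amplitude
is $\cO(q^2/\alpha)$, so the non-analytic terms start at $q^6\ln q^2$.}
Take $F_{56}=B$ and $F_{1m}=v_m$. At order $v^2$,
\begin{equation}\label{Vv}
V=V\big|_{v=0}+\frac{v_mv_n}{2e^2}\,\lim_{q\to0}\frac{\delta m^2_{mn}}{q^2},
\qquad \delta m^2=\tfrac12\,\delta m^2_{mm},
\end{equation}
where $\delta m^2_{mn}$ is the self-energy matrix of the two real components of $\varphi$.
This background is a magnetic field of strength $b$, in a plane tilted with respect to the
torus. We split vectors into a part $\parallel$ in that plane and a part $\perp$ orthogonal
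to it. Then
\begin{equation}\label{tilt}
b^2=B^2+v^2,\qquad w_\perp^2=(v\wedge w)^2/b^2,\qquad w_\parallel^2=w^2-w_\perp^2 .
\end{equation}
At one loop, eq.(\ref{V1}) at $\chi=0$ gives $V_1=-7\zeta(3)\,b^3/[2\pi^2(4\pi)^3]$, and
eq.(\ref{Vv}) reproduces the $q^2$ term of eq.(\ref{one}).

At two loops we apply eqs.(\ref{X0}), (\ref{rule}) in the tilted frame. Set $b=1$ and
$C_t=\cosh t-1$. Up to the Schwinger phase, the kernel at 6D separation $x$ is
\begin{equation}
\cX_\perp=\frac{i\,x_\perp}{2}\int_0^\infty\!dt\,\frac{C_t}{t}\,\cK_t,\qquad
\cX_\parallel=-\frac{i\,x_\parallel}{2}\int_0^\infty\!dt\,\frac{C_t}{\sinh t}\,\cK_t,
\end{equation}
where
\begin{equation}
\cK_t=\frac{\exp\big[-x_\perp^2/(4t)-\frac14x_\parallel^2\coth t\big]}
{(4\pi t)^{2-\epsilon}\;4\pi\sinh t}.
\end{equation}
Its square is a positive density,
\begin{equation}\label{rho}
\rho(x)=|\cX_M|^2=\frac14\int_0^\infty\! ds\,dt\;C_sC_t\,\cK_s\cK_t
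\Big[\frac{x_\perp^2}{st}+\frac{x_\parallel^2}{\sinh s\,\sinh t}\Big],\qquad
\int d^6x\,\rho=\frac{1}{4(4\pi)^3}.
\end{equation}
The last integral is done in the Appendix, and it tests eq.(\ref{master}). At large volume
the exchange term contains $-8e^2\Delta(0)\int\rho=-2\kappa\Delta(0)$. This is the effect of a
mass for the 6D photon, which gauge invariance forbids. The last term of eq.(\ref{master}),
derived independently, is $+2\kappa\Delta(0)$ and cancels it exactly. We are left with
\begin{equation}\label{V2}
V_2=-8e^2\Big\{\int d^dx\,\Delta_0\,\rho+\sum_{w\neq0}\Big[\int d^6x\,
\big(\Delta_0(x+w)-\Delta_0(w)\big)\rho(x)+\frac{\rho(w)}{w_\parallel^2}\Big]\Big\}.
\end{equation}
The last term is the direct one, in which the photon has momentum $F_{MN}w_N$. The photon
images are the analogue of the thermal two-loop terms of QED \cite{Gies}.

Introduce a proper time $z$ for $\Delta_0$, and let
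\begin{equation}
U=st+z(s+t),\qquad \tilde U=\sinh s\,\sinh t+z\sinh(s+t).
\end{equation}
The integral over $x$ is Gaussian and gives
\begin{equation}\label{flat}
\int d^dx\,\Delta_0\,\rho=\frac{1}{(4\pi)^d}\int_0^\infty\! ds\,dt\,dz\;
\frac{C_sC_t\,z}{U^{2-\epsilon}\,\tilde U}\Big[\frac{2-\epsilon}{U}+\frac1{\tilde U}\Big].
\end{equation}
This diverges only when all proper times go to zero together. The integrand then tends to
$d\,s^2t^2z/(8U^{d/2+1})$. We add and subtract this limit multiplied by $e^{-2(s+t)}$, whose
integral is $2^{-2\epsilon}\Gamma(1+\epsilon)^2/[8\epsilon(2-\epsilon)(1+2\epsilon)]$.
Restoring $b$ and $\mu$,
\begin{equation}\label{V2b}
V_2=-\frac{8e^2b^4}{(4\pi)^6}\Big\{\Big(\frac{\mu^2}{2b}\Big)^{2\epsilon}
\Big[\frac1{16\epsilon}-\frac3{32}+c_0\Big]+\sum_{w\neq0}\cF(b\,w_\parallel^2,\,b\,w_\perp^2)\Big\},
\end{equation}
with the convergent integrals
\begin{align}
c_0=&\int_0^\infty\! ds\,dt\,\Big\{\int_0^\infty\! dz\,\frac{C_sC_t\,z}{U^2\tilde U}
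\Big[\frac2U+\frac1{\tilde U}\Big]-\frac{e^{-2(s+t)}}{8(s+t)^2}\Big\},\\
\cF(\xi,\eta)=&\int_0^\infty\! ds\,dt\,dz\,\frac{C_sC_t}{U^2\tilde U}
\Big[\frac{2z}{U}+\frac z{\tilde U}+\frac{\eta\,st}{4U^2}+\frac{\xi\sinh s\,\sinh t}{4\tilde U^2}\Big]
\exp\Big[-\frac{\eta(s+t)}{4U}-\frac{\xi\sinh(s+t)}{4\tilde U}\Big]\nonumber\\
&-\frac{4}{(\xi+\eta)^2}+\frac{(4\pi)^6}{\xi}\,\rho\big|_{x_\parallel^2=\xi,\ x_\perp^2=\eta}\,.
\end{align}

We now expand eq.(\ref{V2b}) in $v$ with eq.(\ref{tilt}). At order $v^2$,
\begin{equation}
\delta(b^4\cF)=B^2\Big[\frac{v^2}{2}\,(4\cF+\xi\partial_\xi\cF)
+(v\wedge\hat w)^2\,\xi(\partial_\eta-\partial_\xi)\cF\Big],
\end{equation}
where $\hat w=w/|w|$. Here and below $\cF$ is evaluated at $\eta=0$ and
$\xi=Bw^2=2\pi Nw^2/\cA$. Since $8\kappa^2B^2=K_0^2/2$, eq.(\ref{Vv}) gives
\begin{equation}\label{kin}
\delta m_2^2(q^2)=-K_0^2\,q^2\Big[\frac1{8\epsilon}+\frac14\ln\frac{\mu^2}{\alpha}
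-\frac14+2c_0+c_T\Big]+\cO(q^4),\qquad
c_T=\frac12\sum_{w\neq0}\big(4\cF+\xi\partial_\eta\cF\big).
\end{equation}
The matrix $\delta m^2_{mn}$ also acquires a finite traceless part,
\begin{equation}\label{traceless}
-\frac{K_0^2q^2}{2}\sum_{w\neq0}(\delta_{mn}-2\hat w_m\hat w_n)\,\xi(\partial_\eta-\partial_\xi)\cF .
\end{equation}
This is a term $(\partial\varphi)^2+\text{h.c.}$, which vanishes for square and hexagonal
tori. Eqs.(\ref{kin}), (\ref{traceless}) are exact in $N$ and in the shape of the torus. The
one-loop result does not depend on the shape at all.

For large $N$ the leading term of $c_T$ has a closed form. The direct term falls as
$e^{-\xi/2}$ and can be dropped. At large $x_\perp$ the massless chiral fermions give $\rho$
the tail $64\,e^{-x_\parallel^2/2}/[(4\pi)^6x_\perp^6]$. Its second moment is logarithmic,
$\int_{|x|<|w|}d^6x\,x_\perp^2\rho=2\ln\xi/(4\pi)^3+\cO(1)$. Expanding $\Delta_0(x+w)$ to
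second order in $x$ in eq.(\ref{V2}), the logarithmic part of $\cF$ is
$4\ln\xi\,(8\partial_\eta+4\eta\partial_\eta^2)(\xi+\eta)^{-2}$. Then
$4\cF+\xi\partial_\eta\cF=32\ln\xi/\xi^3+\cO(\xi^{-3})$, so the lattice sum converges and
\begin{equation}
c_T=\frac{2\ln N}{\pi^3N^3}\sum_{w\neq0}\frac{\cA^3}{|w|^6}+\cO(N^{-3}).
\end{equation}
For a square torus the leading term is $\zeta(3)\ln N/(4N^3)$.

\section{Counterterms and symmetries}

We now find all the poles of eq.(\ref{allq}). Around $A_M=0$, where $X_M$ vanishes, one has
to first order (see the Appendix)
\begin{equation}\label{lin}
X_M=-\tfrac12\,G\,j_M\,G,\qquad j_M=\partial_NF_{MN}.
\end{equation}
The kernel of this term behaves as $1/r^2$ at short distance $r$. Since $X_M$ is gauge
covariant and has dimension five, terms of higher order in $F$ are at most as singular as
$1/r$. The product $X_MX_M\sim1/r^4$ is integrable, so the only subdivergence of the exchange
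term is in the product of $\Delta_0$ with eq.(\ref{lin}). This is a scalar triangle, with pole
$1/[2\epsilon(4\pi)^3]$. It occurs once for each factor $X_M$, and by eq.(\ref{J}) it
contributes
\begin{equation}\label{sub}
\Gamma_2\supset\frac{4\kappa}{\epsilon}\int d^dx\,j_M\,X_M(x,x)=-\frac\kappa\epsilon\int d^dx\,j_MJ_M,
\qquad\text{or}\qquad
\delta m_2^2\supset-\frac{2\kappa q^2}{\epsilon}\,\delta m_1^2 .
\end{equation}
The direct term with $w\neq0$ involves separated points only and is finite.

Once subdivergences are subtracted, the remaining poles are local polynomials in the fields
\cite{Collins}. Their coefficients are those of flat space, because the images are smooth at
$r=0$. They must be gauge and Lorentz invariant, even under charge conjugation, and of
dimension eight. Up to total derivatives this leaves $(\partial_Mj_N)^2$ and two quartic
invariants. For $F\wedge F=0$ both of the latter are multiples of $(F_{MN}^2)^2$. There are
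thus two coefficients to determine.

The quartic coefficient is the pole of eq.(\ref{V2b}), since $j_M=0$ for constant fields.
The other follows from flat space without flux. There eqs.(\ref{master}), (\ref{lin}) give
$\delta m_1^2=2e^2q^2I_B$ and $\delta m_2^2=-4e^4q^4I_K$, with $I_B$ and $I_K$ the massless
bubble and kite integrals of the Appendix. With $\ell=\ln(\mu^2/q^2)$,
\begin{equation}\label{kite}
\delta m_2^2+\frac{2\kappa q^2}{\epsilon}\,\delta m_1^2
=\frac{K_0^2q^6}{\alpha^2}\Big[-\frac1{12\epsilon^2}+\frac1{18\epsilon}
+\frac{\ell^2}{12}+\frac{5\ell}{9}+\frac{215}{216}\Big].
\end{equation}
The prefactor $K_0^2/\alpha^2=4\kappa^2$ does not depend on the flux. The terms
$\ell/\epsilon$ have cancelled, as locality requires. We conclude that, for any momentum,
flux and torus,
\begin{equation}\label{poles}
\delta m_2^2(q^2)=-\frac{K_0\,q^2}{\alpha\,\epsilon}\,\delta m_1^2(q^2)
-K_0^2\Big[\frac{q^6}{\alpha^2}\Big(\frac1{12\epsilon^2}-\frac1{18\epsilon}\Big)
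+\frac{q^2}{8\epsilon}\Big]+\text{finite},
\end{equation}
where $\delta m_1^2$ is the unsubtracted one-loop self-energy in $d$ dimensions.

The poles of eqs.(\ref{one}), (\ref{poles}) are cancelled by
\begin{equation}\label{ct}
L_{c.t.}=\frac{\kappa}{6e^2\epsilon}\,j_M^2+\frac\kappa\epsilon\,j_MJ_M
+\frac{\kappa^2}{e^2}\Big[\Big(\frac1{6\epsilon^2}-\frac1{9\epsilon}\Big)(\partial_Mj_N)^2
+\frac1{8\epsilon}\,(F_{MN}^2)^2\Big],
\end{equation}
with $J_M$ now the current operator. The first term contains the operator
$\varphi^\dagger\Box^2\varphi$ of \cite{GL}. The first two are components of the known
one-loop divergences of the 6D theory \cite{BIMS1,BIMS2}. The second must be kept at two
loops, since it removes the non-polynomial poles in eq.(\ref{poles}). These start with
$21\zeta(3)K_0^2q^4/(8\pi^2\alpha\epsilon)$, which is not a polynomial in $F_{MN}$ even though
it is one in $q^2$. The third term gives $\varphi^\dagger\Box^3\varphi$. All four respect the
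shift symmetry.

The first three terms contain $j_M$, so the equation of motion $j_M=-e^2J_M$ turns them into
operators of the charged fields, as was done for the first one in \cite{GL}. The last term is
nonzero on solutions of the free Maxwell equations and cannot be removed in this way. With two
of its field strengths replaced by the flux, it becomes the counterterm
$K_0^2\,|\partial_\mu\varphi|^2/(8\epsilon)$ for the canonical Wilson line.

This pole can be checked against \cite{KM}. Give the hypermultiplet a mass $m$, in the form of
a momentum along the reduced directions. At order $b^2$, eq.(\ref{X0}) gives
$X_M=\pm b^2\,\Pi_M/(\Pi^2)^3$. In flat space of any dimension $d$, eq.(\ref{master}) then
gives at order $b^4$
\begin{equation}
V_2=-8e^2b^4\!\int_{k,l}\frac{k\cdot l+m^2}{(k^2+m^2)^3(l^2+m^2)^3(k-l)^2}
=-e^2b^4\,\frac{6-d}{d-2}\,\frac{\Gamma(3-d/2)^2}{(4\pi)^d}\,m^{2d-12}.
\end{equation}
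For $d\to6$ this has the pole of eq.(\ref{V2b}). For $d=4$ it is $12e^2/(4\pi)^2$ times the
$b^4$ term of eq.(\ref{V1}). The same ratio follows from eqs.(4.11), (5.24) of \cite{KM},
whose $e^2$ is twice ours.

Let $\Lambda$ be the scale at which the renormalized coefficient of $F^4$ vanishes. The
coefficient of $|\partial_\mu\varphi|^2$ is then
\begin{equation}\label{Z}
Z=1-\frac{21\zeta(3)}{8\pi^2}\,K_0
-K_0^2\Big[\frac14\ln\frac{\Lambda^2}{\alpha}-\frac14+2c_0+c_T\Big]+\cO(K_0^3).
\end{equation}
The factor $Z$ is physical, because $\varphi$ is periodic and $Z$ sets its decay constant. The
logarithm grows as $N^2$ at fixed $e$ and $\cA$, so it cannot be absorbed in the 6D gauge
coupling. The decay constant is therefore calculable from $e$, $N$ and $\cA$ at one loop, but
at two loops it depends on the UV completion.

Finally, consider the ghost pole that the operator $\varphi^\dagger\Box^2\varphi$ produces in
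the propagator \cite{GL}. For a coefficient of one-loop size it lies at
$|q^2|\sim\alpha/K_0=(4\pi)^3/(2e^2)$, up to logarithms. By eq.(\ref{kite}), the two-loop term
is there comparable to the tree-level and one-loop terms. This pole is thus at the 6D strong
coupling scale, where the loop expansion no longer applies.

\section{Conclusions}

We extended the offshell self-energy of the Wilson line in a magnetic compactification from
one loop to two. Supersymmetry and the 6D spinor algebra combine all two-loop graphs, in any
gauge background, into the square of the kernel that gives the one-loop current. This made it
possible to sum the Landau levels, the KK modes and the windings at arbitrary momentum.

The mass of the Wilson line stays zero. Its self-energy needs three counterterms beyond that
of \cite{GL}. One of them, $F^4$, is not redundant, and in the presence of flux it
renormalizes the kinetic term. The finiteness of that term is therefore a one-loop property.
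We also computed its finite two-loop part, which depends on the shape of the torus and is in
general different for the two real components of $\varphi$.

The finite terms were left as convergent integrals, which we have not evaluated numerically.
In a complete model the fields that cancel the anomaly would add their own contributions, and
it would be interesting to see whether they can remove the $F^4$ pole.

\section*{Appendix}

{\bf Expansion of $X_M$.} In the flux background $G=G_0$ and
\begin{equation}
\cS=\begin{pmatrix}\bar\sigma\cdot P\,G_{-1}&\Pi_+G_1\\ \Pi_-G_{-1}&-\sigma\cdot P\,G_1\end{pmatrix}.
\end{equation}
For any $\cS$, write the diagonal blocks as $\bar\sigma\cdot s$ and $-\sigma\cdot s'$. Then
$S_\mu=(s_\mu+s'_\mu)/2$, while $S_+$ and $S_-$ are half the traces of $\cS_{12}$ and
$\cS_{21}$. The perturbation adds $ue^{iqx}$ to the block $12$ of $\Sigma_M\Pi_M$ and its
conjugate to the block $21$. It adds $ue^{iqx}\Pi_-+\bar ue^{-iqx}\Pi_++|u|^2$ to $\Pi^2$.
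Expanding the inverses,
\begin{gather}
\cS^{(1)}_{ij}=-\cS'_{i1}\cS_{2j},\qquad
\cS^{(2)}_{ij}=\cS_{i2}\cS'_{11}\cS_{2j}+\cS_{i1}\cS''_{22}\cS_{1j},\nonumber\\
G^{(1)}=-\Pi_-R_0,\qquad
G^{(2)}=G_0\big[\Pi_+G_0'\Pi_-+\Pi_-G_0''\Pi_+-1\big]G_0=\Omega_0 .
\end{gather}
For $W_\mu$ and $W_-^{(1)}$ one takes half the anticommutator of these with $P_\mu$ and
$\Pi_-$. In $W_+$ the operator $\Pi_+$ is itself shifted by $ue^{iqx}$, which gives
\begin{equation}
W^{(1)}_+=\tfrac12\{\Pi_+,G^{(1)}\}+\tfrac12(G_0+G_0'),\qquad
W^{(2)}_+=\tfrac12\{\Pi_+,G^{(2)}\}-\tfrac12\Pi_+(G_0G_2''+G_2G_0').
\end{equation}
Moving $\Pi_\pm$ to the left and using
$(\bar\sigma\cdot P)(\sigma\cdot P')(\bar\sigma\cdot P)=\bar\sigma\cdot\hat P'$ gives
eqs.(\ref{X0}) to (\ref{X2}). Whenever a $G_l$ has a negative mass squared on a low Landau
level, it is multiplied by a power of $\Pi_-$ or by $h-1$ that annihilates that level.

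Without flux, for $A_M=a_Me^{iqx}$ and with $P$, $P'=P+q$ now 6D momenta,
\begin{align}
P^2P'^2\,\delta S_M&=a_M\,P\!\cdot\!P'-P'_M\,a\!\cdot\!P-P_M\,a\!\cdot\!P',\nonumber\\
P^2P'^2\,\delta W_M&=\tfrac12a_M(P^2+P'^2)-\tfrac12(P+P')_M\,a\!\cdot\!(P+P').
\end{align}
The difference is $-\frac12(q^2a_M-q_M\,q\cdot a)$, which is eq.(\ref{lin}).

\medskip\noindent
{\bf The integral of $\rho$.} With $T=s+t$, the Gaussian integral of eq.(\ref{rho}) is
\begin{equation}
(4\pi)^3\!\int\! d^6x\,\rho=\int_0^\infty\! ds\,dt\,\frac{C_sC_t}{T^2\sinh T}
\Big[\frac2T+\frac1{\sinh T}\Big].
\end{equation}
At fixed $T$ one has $\int_0^Tds\,C_sC_{T-s}=T+\frac12T\cosh T-\frac32\sinh T$. The remaining
integrand is a total derivative,
\begin{equation}
(4\pi)^3\!\int\! d^6x\,\rho=\Big[\frac{3}{2T^2}-\frac{\coth T}{T}-\frac1{2T\sinh T}\Big]_0^\infty=\frac14 .
\end{equation}

\medskip\noindent
{\bf Massless integrals.} The bubble, the sunrise and the kite are
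\begin{gather}
I_B=\int_k\frac1{k^2(k+q)^2}
=\frac{\Gamma(2-\frac d2)\,\Gamma(\frac d2-1)^2}{(4\pi)^{d/2}\,\Gamma(d-2)}\,q^{d-4},\qquad
I_S=\frac{\Gamma(3-d)\,\Gamma(\frac d2-1)^3}{(4\pi)^d\,\Gamma(\frac{3d}2-3)}\,q^{2d-6},\nonumber\\
I_K=\int_{k,l}\frac1{k^2(k+q)^2\,l^2(l+q)^2(k-l)^2}
=\frac{2(3d-8)(3d-10)}{(d-4)^2}\,\frac{I_S}{q^4}-\frac{2(d-3)}{d-4}\,\frac{I_B^2}{q^2}.
\end{gather}
The last relation follows from integration by parts \cite{CT}. For $d=6-2\epsilon$, with the
factors of $\mu$ included,
\begin{align}
I_B&=-\frac{q^2e^{\epsilon\ell}}{6\epsilon\,(4\pi)^3}
\Big[1+\frac83\,\epsilon+\Big(\frac{52}9-\frac{\pi^2}{12}\Big)\epsilon^2+\cO(\epsilon^3)\Big],\nonumber\\
I_K&=-\frac{q^2e^{2\epsilon\ell}}{(4\pi)^6}
\Big[\frac1{12\epsilon^2}+\frac1{2\epsilon}+\frac{47}{24}-\frac{\pi^2}{72}+\cO(\epsilon)\Big].
\end{align}
These give eq.(\ref{kite}) and the pole of eq.(\ref{one}).

\end{document}
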